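# A short proof of the equivariant tilting theorem for factorization categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirano proved that an equivariant tilting module induces an equivalence of derived factorization categories. We deduce this from ordinary tilting and one elementary lemma, which holds in any abelian category and uses only bounded complexes. The argument also removes the hypotheses of compactness and finite injective dimension, and replaces properness by noetherianity of the endomorphism algebra.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. We fix:

- an affine algebraic group $G$ acting on a $k$-scheme $X$ of finite type;
- a closed normal subgroup $H$ such that $\Gamma=G/H$ is reductive;
- a character $\chi$ of $\Gamma$ and a $\chi$-semi-invariant regular function $w$ on $X$;
- a $G$-equivariant coherent $\mathcal O_X$-algebra $\mathcal A$ and a right module $T\in\operatorname{coh}_G\mathcal A$.

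The algebra $B=\operatorname{End}_{\mathcal A}(T)^H$ has a rational $\Gamma$-action and contains $w=w\cdot\mathrm{id}_T$ as a central semi-invariant element. Let $\operatorname{Mod}_\Gamma B$ be the category of right $B$-modules with a compatible rational $\Gamma$-action, and $\operatorname{mod}_\Gamma B$ its subcategory of finitely generated modules. We have the tensor–Hom adjunction

$$S=-\otimes_BT:\ \operatorname{Mod}_\Gamma B\ \rightleftarrows\ \operatorname{Qcoh}_G\mathcal A\ :F=\operatorname{Hom}_{\mathcal A}(T,-)^H .$$

Let $\mathcal P$ and $\mathcal T$ consist of the direct summands of the objects $V\otimes B$ and $V\otimes T$ respectively, where $V$ runs over the finite-dimensional representations of $\Gamma$.

We write $K(-,w)$ and $D(-,w)$ for the homotopy and derived categories of factorizations of $w$ with twist $\chi\otimes-$. Their definitions are recalled in §2. In the notation of [Hi],

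$$D(\operatorname{mod}_\Gamma B,w)=\operatorname{Dmod}_{G/H}(\Lambda^H,\chi,w),\qquad D(\operatorname{coh}_G\mathcal A,w)=\operatorname{Dcoh}_G(\mathcal A,\widehat\chi,w).$$

**Theorem.** *Suppose that $B$ is right noetherian of finite right global dimension, and that $\operatorname{Ext}^i_{\operatorname{coh}_H\mathcal A}(T,T)=0$ for all $i>0$.*

1. *The left derived functor*
$$\mathbb LS: D(\operatorname{mod}_\Gamma B,w)\longrightarrow D(\operatorname{coh}_G\mathcal A,w)$$
*is fully faithful and identifies its source with $K(\mathcal T,w)$.*
2. *Suppose also that every nonzero object of $D^+(\operatorname{Qcoh}_H\mathcal A)$ receives a nonzero map from a shift of $T$. Then $\mathbb LS$ is an equivalence, with quasi-inverse $\mathbb RF$.*

### Previous results

Ballard, Deliu, Favero, Isik and Katzarkov [BDFIK], building on Positselski [Po], lifted derived equivalences to factorization categories by constructing resolutions of factorizations. Okonek and Teleman [OT] proved the tilting equivalence for $G=\mathbb G_m$ acting on total spaces of certain vector bundles.

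The most general earlier statement that I know is Hirano's [Hi, Theorems 1.2 and 4.7]. It has the following additional hypotheses:

- The function $w$ is pulled back along an equivariant map $X\to\operatorname{Spec}R$ to an affine $\Gamma$-variety, and $[X/H]\to\operatorname{Spec}R$ is proper.
- The object $T$ is compact in $D(\operatorname{Qcoh}_H\mathcal A)$.
- In part 2, $T$ generates the unbounded derived category, and every quasi-coherent $\mathcal A$-module has a finite injective resolution.

In that setting $B$ is a finite $R$-algebra, hence noetherian. So the theorem above contains Hirano's. The description of the image printed in [Hi] needs a small correction, explained at the end of §4.

Hirano first treats the $H$-equivariant problem, inside the coderived category of all quasi-coherent factorizations. This uses injective and projective resolutions of factorizations, a double complex argument, and the lifting result [BDFIK, Lemma 4.11]. It also uses the theorem that the coherent derived factorization category embeds in the coderived category (see [Po, EP]). He then passes from $H$ to $G$ by comparing adjunctions along restriction functors.

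### What is new

The main contribution is a simpler proof. **Lemma 1 below, applied twice, replaces all of those steps.** The only prior result on factorizations that it uses is that their homotopy category is triangulated. What remains is ordinary tilting with no potential, which we prove in §3. Coderived categories appear only after the equivalence is established, to match its inverse with Hirano's definition of $\mathbb RF$. The weaker hypotheses are a by-product.

The idea of using the bounded derived category of the abelian category of factorizations is due to Efimov [Ef, Appendix A]; see also Lehmann and Sibilla [LS, §4]. We do not need their localization theorems. The functor $L$ below is the free functor of [Po], and the colimit in Lemma 1 is modelled on Tate cohomology [Bu]. The case of that lemma where $\mathcal T$ consists of projectives is known [Po, BDFIK], and [Hi, Lemma 4.2] is a coderived analogue of its first part. Section 3 combines the classical tilting argument (cf. [Ha]) with the trick from the Bass–Papp characterization of noetherian rings.

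## 2. A lemma on factorizations

Let $\mathcal C$ be an essentially small abelian category with an autoequivalence $\Phi$. Let $w:\mathrm{id}\to\Phi$ be a natural transformation with $w_{\Phi M}=\Phi(w_M)$. A *factorization* is a diagram

$$E=(E_1\xrightarrow{\varphi_1}E_0\xrightarrow{\varphi_0}\Phi E_1),\qquad \varphi_0\varphi_1=w,\quad \Phi(\varphi_1)\varphi_0=w .$$

Factorizations form an abelian category $\mathcal F$. Their homotopy category $K(\mathcal C,w)$ is triangulated, with the usual cones and the shift

$$\Sigma E=(E_0\xrightarrow{-\varphi_0}\Phi E_1\xrightarrow{-\Phi\varphi_1}\Phi E_0).$$

Call a factorization *acyclic* if it lies in the thick subcategory generated by totalizations of short exact sequences in $\mathcal F$. The category $D(\mathcal C,w)$ is the Verdier quotient of $K(\mathcal C,w)$ by the acyclic objects.

We work in the ordinary bounded derived category $D^b(\mathcal F)$, whose shift is written $[1]$. Totalization preserves homotopies, shifts and cones. Up to homotopy, a bounded exact complex is an iterated cone of shifted short exact sequences. Hence the natural functor $\mathcal F\to D(\mathcal C,w)$ extends to an exact functor

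$$\operatorname{Tot}:D^b(\mathcal F)\longrightarrow D(\mathcal C,w).$$

Define exact functors $U:\mathcal F\to\mathcal C^2$ and $L:\mathcal C^2\to\mathcal F$ by $UE=(E_1,E_0)$ and

$$L(M_1,M_0)=(M_1\xrightarrow{1}M_1\xrightarrow{w}\Phi M_1)\oplus(\Phi^{-1}M_0\xrightarrow{w}M_0\xrightarrow{1}M_0).$$

The formulas give three facts directly.

**(F1)** There are adjunctions
$$\operatorname{Hom}(LM,E)=\operatorname{Hom}(M,UE),\qquad \operatorname{Hom}(E,LM)=\operatorname{Hom}(U\Sigma E,M).$$
They pass to bounded derived categories because the functors are exact. The unit of the first is the inclusion of $M$ in $ULM=M\oplus(\Phi^{-1}M_0,M_1)$.

**(F2)** Each $LM$ is contractible. A map $E\to E'$ is null-homotopic exactly when it factors through the counit $p:LUE'\to E'$. Indeed, the second adjunction identifies maps $E\to LUE'$ with homotopies.

**(F3)** Each map $s:E\to E'$ in $\mathcal F$ gives an exact sequence, which splits after applying $U$:
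$$0\to\Sigma^{-1}\operatorname{Cone}(s)\to E\oplus LUE'\xrightarrow{(s,p)}E'\to0 .$$

**Lemma 1.** *Let $\mathcal T\subset\mathcal C$ be any full additive subcategory, closed under isomorphisms and $\Phi^{\pm1}$, with $\operatorname{Ext}^i_{\mathcal C}(\mathcal T,\mathcal T)=0$ for $i>0$. Let $K(\mathcal T,w)$ be the homotopy category of factorizations with components in $\mathcal T$.*

*(a) The functor $K(\mathcal T,w)\to D(\mathcal C,w)$ is fully faithful.*

*(b) It is an equivalence if every object of $\mathcal C$ is isomorphic in $D^b(\mathcal C)$ to a bounded complex over $\mathcal T$.*

**Proof of (a).** Fix $P,Q$ with components in $\mathcal T$, and put $Q_n=\Sigma^{-n}Q$. Applying (F3) to $0\to Q_n$ gives exact sequences

$$0\to Q_{n+1}\to LUQ_n\to Q_n\to0. \tag{1}$$

Their connecting maps form a sequence $Q\to Q_1[1]\to Q_2[2]\to\cdots$ in $D^b(\mathcal F)$. The functor $U$ kills these arrows, since it splits (1). The functor $\operatorname{Tot}$ inverts them, since $LUQ_n$ is contractible.

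For $E\in\mathcal F$ and $i\in\mathbb Z$, put

$$h^i(E)=\varinjlim_n\operatorname{Hom}_{D^b(\mathcal F)}(E,Q_n[n+i]).$$

These functors take short exact sequences to long exact sequences. A map $f:E\to Q$ has a class $[f]\in h^0(E)$. We check three properties.

*(i) If $[f]=0$, then $f=0$ in $D(\mathcal C,w)$.*

Some composite $E\to Q\to Q_n[n]$ is zero, and $\operatorname{Tot}$ inverts its second arrow.

*(ii) The $h^i$ factor through $K(\mathcal C,w)$ and invert every map with acyclic cone.*

Since $U$ kills the transition maps, the first adjunction gives $h^i(LM)=0$. By (F2), the $h^i$ factor through $K(\mathcal C,w)$. Let $\mathcal N$ be their common kernel there.

By (F3) with $E=0$, the class $\mathcal N$ is stable under $\Sigma^{\pm1}$. By (F3) in general, $\operatorname{Cone}(s)\in\mathcal N$ if and only if all $h^i(s)$ are bijective. Thus $\mathcal N$ is thick. The totalization of a short exact sequence $E'\to E\to E''$ is an extension in $\mathcal F$ of two contractible factorizations, namely the totalizations of $(E'\xrightarrow{1}E'\to0)$ and $(0\to E''\xrightarrow{1}E'')$. So it lies in $\mathcal N$, and $\mathcal N$ contains all acyclic objects.

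*(iii) The map $\operatorname{Hom}_{K(\mathcal C,w)}(P,Q)\to h^0(P)$ is bijective.*

The second adjunction gives
$$\operatorname{Ext}^i_{\mathcal F}(P,LUQ_n)=\operatorname{Ext}^i_{\mathcal C^2}(U\Sigma P,UQ_n)=0\qquad(i>0).$$
So (F2) and the long exact sequences of (1) give
$$\operatorname{Hom}_{K(\mathcal C,w)}(P,Q)\xrightarrow{\sim}\operatorname{Ext}^1_{\mathcal F}(P,Q_1)\xrightarrow{\sim}\operatorname{Ext}^2_{\mathcal F}(P,Q_2)\xrightarrow{\sim}\cdots .$$

Now take a morphism $gs^{-1}:P\to Q$ in $D(\mathcal C,w)$, where $g:E\to Q$ and $s:E\to P$ has acyclic cone. By (ii) and (iii), $[g]=[fs]$ for some $f:P\to Q$ in $\mathcal F$. By (i), $gs^{-1}=f$. This proves fullness.

If $f:P\to Q$ vanishes in $D(\mathcal C,w)$, then $fs$ is null-homotopic for some such $s$. So $[f]=0$ by (ii), and $f$ is null-homotopic by (iii). This proves faithfulness.

**Proof of (b).** The essential image is stable under $\Sigma^{\pm1}$. It therefore suffices to prove the following by induction on $n$.

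> If $E\in D^b(\mathcal F)$ and $UE$ is isomorphic to a complex $Y$ over $\mathcal T^2$ in degrees $[-n,0]$, then $\operatorname{Tot}E$ lies in the essential image.

If $n=0$, then $E$ is isomorphic to its zeroth cohomology, which is a factorization with components in $\mathcal T$.

Let $n>0$, and consider the truncation triangle $Y^0\xrightarrow{\iota}Y\to Y^{<0}\to Y^0[1]$. Let $u:LY^0\to E$ be adjoint to $\iota$, and let $E'$ be its cone in $D^b(\mathcal F)$. Since $LY^0$ is contractible, $\operatorname{Tot}E'\cong\operatorname{Tot}E$.

By (F1), $Uu$ has the form $(\iota,j):Y^0\oplus Z\to Y$ with $Z\in\mathcal T^2$. The vanishing of higher Ext gives $\operatorname{Hom}(Z,Y^{<0})=0$, so $j$ factors through $\iota$. After an automorphism of $Y^0\oplus Z$, we may therefore assume $j=0$. Hence

$$UE'\cong Y^{<0}\oplus Z[1].$$

This is a complex over $\mathcal T^2$ in degrees $[-n,-1]$. The induction hypothesis applies to $E'[-1]$. ∎

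## 3. Tilting without a potential

We return to the notation and hypotheses of the theorem, and use two standard facts.

**(A)** In a locally noetherian Grothendieck category, direct sums of injectives are injective [Ga, Ch. II]. The bounded derived category of the noetherian objects embeds fully faithfully in $D^+$ [Ke, §12]. Taking injective resolutions shows that, for noetherian $M$, the functor $\operatorname{Hom}_{D^+}(M,-)$ commutes with direct sums of complexes having a common lower bound.

This applies to $\operatorname{Mod}_\Gamma B$, because $B$ is noetherian and the actions are rational. It also applies to $\operatorname{Qcoh}_G\mathcal A$ and $\operatorname{Qcoh}_H\mathcal A$. Indeed, an equivariant quasi-coherent sheaf is the union of its equivariant coherent subsheaves [Th, §1], and these generate coherent $\mathcal A$-submodules.

**(B)** $H$-equivariant sheaves on $X$ are the same as $G$-equivariant sheaves on $G/H\times X$, compatibly with tensor products ([Th, §1], [BFK, §2]). Restriction from $G$ to $H$ then becomes pullback along the flat affine projection $\Gamma\times X\to X$. So restriction $\operatorname{Qcoh}_G\mathcal A\to\operatorname{Qcoh}_H\mathcal A$ has an exact right adjoint, which sends the restriction of $M$ to $k[\Gamma]\otimes M$.

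**Lemma 2.**

*(a) The objects of $\mathcal P$ are projective, and every object of $\operatorname{mod}_\Gamma B$ has a finite resolution by them.*

*(b) The functor $S$ restricts to an equivalence $\mathcal P\to\mathcal T$, and $\operatorname{Ext}^i_{\operatorname{coh}_G\mathcal A}(\mathcal T,\mathcal T)=0$ for $i>0$.*

*(c) Under the hypothesis of part 2 of the theorem, every $M\in\operatorname{coh}_G\mathcal A$ is isomorphic in $D^b(\operatorname{coh}_G\mathcal A)$ to a bounded complex over $\mathcal T$.*

**Proof of (a).** For any rational $\Gamma$-module $V$, the functor $\operatorname{Hom}(V\otimes B,-)=\operatorname{Hom}_\Gamma(V,-)$ is exact, by reductivity. Every $N\in\operatorname{Mod}_\Gamma B$ is a quotient of some $V\otimes B$, with $V$ finite-dimensional if $N$ is finitely generated.

If $N$ is projective over $B$, the quotient map has a $B$-linear section $\sigma$. Averaging with the normalized invariant integral $k[\Gamma]\to k$ gives an equivariant $B$-linear section $x\mapsto\int g^{-1}\sigma(gx)\,dg$. Hence all $d$-th syzygies in $\operatorname{Mod}_\Gamma B$ are projective, where $d$ is the global dimension of $B$. This proves (a).

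**Proof of (b).** By the last paragraph, exact complexes of projectives in $\operatorname{Mod}_\Gamma B$ are contractible. Also, a complex in degrees $\ge a$ has a projective resolution in degrees $\ge a-d$, obtained by totalizing a Cartan–Eilenberg resolution of length $d$. So projective and injective resolutions give an adjunction

$$\mathbb LS:\ D^+(\operatorname{Mod}_\Gamma B)\ \rightleftarrows\ D^+(\operatorname{Qcoh}_G\mathcal A)\ :\mathbb RF. \tag{2}$$

Let $I\in\operatorname{Qcoh}_G\mathcal A$ be injective. Then $k[\Gamma]\otimes I$ is a direct sum of injectives $V\otimes I$ with $V$ finite-dimensional, so it is injective. By (B),
$$\operatorname{Ext}^i_{\operatorname{Qcoh}_H\mathcal A}(T,I)=\operatorname{Ext}^i_{\operatorname{Qcoh}_G\mathcal A}(T,k[\Gamma]\otimes I)=0\qquad(i>0).$$
Thus $G$-equivariant injective resolutions compute $H$-equivariant Ext from $T$. That is,

$$\mathrm H^i(\mathbb RF\,C)=\operatorname{Hom}_{D^+(\operatorname{Qcoh}_H\mathcal A)}(T,C[i]). \tag{3}$$

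For any rational $\Gamma$-module $V$, the restriction of $S(V\otimes B)=V\otimes T$ to $H$ is a direct sum of copies of $T$. By (3), (A) and the Ext hypothesis, $V\otimes T$ is $F$-acyclic and $F(V\otimes T)=V\otimes B$. Hence, for a bounded-below complex $P$ of projectives, the unit $P\to FSP\to\mathbb RF(SP)$ is an isomorphism. So $\mathbb LS$ in (2) is fully faithful. Restricting it to $\mathcal P$ and using (A) gives (b).

**Proof of (c).** Put $N=\mathbb RF\,M$, a complex in degrees $\geq0$. Since the unit of (2) is invertible, $\mathbb RF$ kills the cone of the counit $\mathbb LS\,N\to M$. By (3) and the generation hypothesis, this cone is zero. So $\mathbb LS\,N\cong M$.

We claim that $\mathrm H^*N=\bigoplus_i\mathrm H^iN$ is finitely generated over $B$. The functor $\mathbb LS$ is fully faithful, sends complexes in degrees $\ge0$ to complexes in degrees $\ge-d$, and preserves their direct sums. Applying (A) to $M$, we find that $\operatorname{Hom}_{D^+}(N,-)$ commutes with direct sums of complexes in degrees $\ge0$.

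Let $Y_1\subset Y_2\subset\cdots$ be graded equivariant submodules of $\mathrm H^*N$, with union $Y$. Embed $Y/Y_j$ in a graded injective object $J_j$ in degrees $\ge0$, regarded as a complex with zero differential. Each element of $Y$ maps to zero in almost all $J_j$, so we obtain a map $Y\to\bigoplus_jJ_j$.

The target is injective in each degree. So this map extends along $Y\subset\mathrm H^*N\subset N/\operatorname{im}\partial$, where $\partial$ is the differential of $N$. The result is a chain map $N\to\bigoplus_jJ_j$. Almost all of its components vanish in $D^+$, hence on cohomology. Therefore $Y=Y_j$ for large $j$. This ascending chain condition proves the claim.

Thus $N$ has finitely many nonzero cohomology modules, each finitely generated. By (a) and truncation, $N$ is isomorphic to a bounded complex $P$ over $\mathcal P$. Then $M\cong SP$, and by (A) this isomorphism holds in $D^b(\operatorname{coh}_G\mathcal A)$. ∎

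## 4. Proof of the theorem

The categories $\mathcal P$ and $\mathcal T$ are stable under $\chi^{\pm1}\otimes-$, and $S$ commutes with this twist and with multiplication by $w$. Consider

$$D(\operatorname{mod}_\Gamma B,w)\ \longleftarrow\ K(\mathcal P,w)\ \xrightarrow{\ S\ }\ K(\mathcal T,w)\ \longrightarrow\ D(\operatorname{coh}_G\mathcal A,w).$$

The left arrow is an equivalence by Lemmas 1 and 2(a). The resulting functor from left to right is, by definition, $\mathbb LS$. The middle arrow is an equivalence by Lemma 2(b). The right arrow is fully faithful by Lemmas 1(a) and 2(b). This proves part 1.

Under the hypothesis of part 2, the right arrow is an equivalence by Lemmas 1(b) and 2(c). So $\mathbb LS$ is an equivalence, and its quasi-inverse is given by $F$ on $K(\mathcal T,w)$.

It remains to match this inverse with $\mathbb RF$ as defined in [Hi]. There one applies $F$ to a replacement with injective components. The replacement is taken in the coderived category, where the class of acyclic objects is also closed under direct sums.

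Let $Q\in K(\mathcal T,w)$. Any factorization $E$ embeds in $LJ$ when $U\Sigma E$ embeds in an injective $J$. So $Q$ has a resolution $Q\to I^\bullet$ by factorizations with injective components. Since the objects of $\mathcal T$ are $F$-acyclic, $FQ\to FI^\bullet$ is also a resolution.

The direct-sum totalization of a bounded-below exact complex vanishes in the coderived category, as one sees from the telescope of its truncations [BDFIK, §2]. Since $F$ commutes with direct sums, the canonical map

$$FQ\longrightarrow\mathbb RF\,Q=F(\operatorname{Tot}^{\oplus}I^\bullet)=\operatorname{Tot}^{\oplus}(FI^\bullet)$$

is therefore an isomorphism. ∎

**Remark on the image.** In [Hi, Theorem 4.7(1)] the image is written using only the twists $\chi^n\otimes T$. This agrees with $K(\mathcal T,w)$ when every irreducible representation of $\Gamma$ is a power of $\chi$, as in the Pfaffian application there.

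In general the other representations must be included. Take $X=\operatorname{Spec}k$, $\mathcal A=T=k$, $H=1$, $G=\mathbb G_m^2$ and $w=0$. Let $\chi$ and $\psi$ be the two projections of $G$. Then $\mathbb LS$ is the identity functor. But the factorization $(0\to\psi\to0)$ has cohomology $\psi$, so it is not isomorphic to one built from powers of $\chi$.
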